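\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\rank}{rank}

\title{On intersective sets and a linear version of Sperner's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Alon, the largest subset of $\Z_p^N$ with no non-zero difference in $\{0,1\}^N$ has size between $c_p(p-1)^N/\sqrt N$ and $(p-1)^N$. We determine the order of magnitude in the linear version of this problem, where sets are replaced by spaces of functions: it is $(p-1)^N$. The reason is a strong failure of Sperner's Theorem for polynomials. We construct ideals that are generated by multilinear forms in $N$ variables and need $\Omega(2^N)$ generators. Consequently no rank bound, over any field, improves the order of Alon's upper bound. For $p=3$ we prove the same for the Cvetkovi\'c bound with arbitrary weights. We also prove a common extension of the theorems of Kleitman and Alon, which is sharp up to a factor $O_p(\sqrt N)$ for every diameter. The order of magnitude for sets remains open.
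\end{abstract}

\section{Introduction}

Sperner's Theorem \cite{sperner} says that a subset of $\{0,1\}^N\subset\Z^N$ with no non-zero difference in $\{0,1\}^N$ has at most $\binom{N}{\lfloor N/2\rfloor}$ elements. The cyclic analogue is much less understood. Fix an integer $p\ge3$, let $J=\{0,1\}^N\setminus\{0\}\subset\Z_p^N$, and let $D_p(N)$ be the largest size of a set $A\subset \Z_p^N$ with $(A-A)\cap J=\emptyset$. In connection with intersective sets, Alon (see \cite{le}, and \cite{xy} for composite $p$) proved the following.

\begin{theorem}\label{thm_alon}
$\displaystyle \frac{(p-1)^N}{p\sqrt N}\ll D_p(N)\le (p-1)^N.$
\end{theorem}

The lower bound comes from the middle layer of $\{0,\dots,p-2\}^N$. For $p=3$ the upper bound goes back to Calderbank, Frankl, Graham, Li and Shepp \cite{cfgls} and to Blokhuis \cite{blokhuis}. Huang, Klurman and Pohoata \cite{hkp} improved the upper bound by a constant factor, using the Cvetkovi\'c bound. Xu and Yip \cite{xy} brought this factor down to at most $1/2+o(1)$. The main question is whether the factor $\sqrt N$ is needed.

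Since all these upper bounds are linear algebraic, it is natural to ask the question for vector spaces. Let $\K$ be an infinite field, and write $(\tau_df)(x)=f(x+d)$. We say that a space $V$ of functions $\Z_p^N\to\K^m$ \emph{avoids} a set $\Delta\subset\Z_p^N\setminus\{0\}$ if
$$V\cap\sum_{d\in\Delta}\tau_dV=\{0\}.$$
The \emph{size} of $V$ is $(\dim V)/m$. Let $D_p^{\rm lin}(N)$ be the supremum, over all $m$, of the sizes of spaces that avoid $J\cup-J$. If $(A-A)\cap J=\emptyset$, then the functions supported on $A$ form such a space. Hence $D_p(N)\le D_p^{\rm lin}(N)$.

In the Boolean lattice, passing from sets to spaces changes nothing. Indeed, every ideal of $\mathbb{C}[z_1,\dots,z_N]/(z_1^2,\dots,z_N^2)$ can be generated by $\binom N{\lfloor N/2\rfloor}$ elements (see Watanabe \cite{watanabe}). One might therefore expect the factor $\sqrt N$ to appear in $D_p^{\rm lin}(N)$. Our main result is that it does not.

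\begin{theorem}\label{thm_main}
For every $p\ge3$ and all sufficiently large $N$,
$$\frac{(p-1)^N}{14p^4}\le D_p^{\rm lin}(N)\le (p-1)^N.$$
\end{theorem}

Thus no argument that applies to spaces can improve the order of Alon's upper bound. In particular, this is true of the rank bound of Haemers \cite{haemers}.

\begin{corollary}\label{cor_rank}
Let $p\ge 3$ and let $N$ be sufficiently large. Suppose $R$ is a matrix over any field, indexed by $\Z_p^N$, whose diagonal entries are non-zero and whose other entries $R_{x,y}$ vanish unless $y-x\in J\cup-J$. Then $\rank R\ge (p-1)^N/(14p^4)$.
\end{corollary}

The heart of the proof is the following statement about polynomials.

\begin{theorem}\label{thm_ideal}
For every $q\ge2$ and all sufficiently large $N$, there is an ideal of $\K[z_1,\dots,z_N]$ that is generated by homogeneous polynomials of degree less than $q$ in each variable, and cannot be generated by fewer than $q^{N-2}/7$ elements.
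\end{theorem}

Such an ideal never needs more than $q^{N-1}$ generators, so the order of magnitude is best possible. For $q=2$, Sperner's Theorem says that an ideal generated by multilinear \emph{monomials} needs only $O(2^N/\sqrt N)$ generators.

Next we turn to the spectral method. Let $G_{p,N}$ be the Cayley graph on $\Z_p^N$ generated by $J\cup -J$, whose independence number is $D_p(N)$. A \emph{pseudo-adjacency matrix} of a graph is a Hermitian matrix supported on its edges. The Cvetkovi\'c bound says that such a matrix has at least as many non-negative eigenvalues, and at least as many non-positive ones, as the independence number. For $p=3$ we show that the matrices used in \cite{hkp,xy} are optimal up to a constant factor.

\begin{theorem}\label{thm_inertia}
Every pseudo-adjacency matrix of $G_{3,N}$ has at least $2^N/8$ non-negative and at least $2^N/8$ non-positive eigenvalues.
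\end{theorem}

Finally, we return to sets. Kleitman's Theorem \cite{kleitman} says that Hamming balls are the largest subsets of $\{0,1\}^N$ of a given even diameter $d<N$. A spectral proof was found in \cite{hkp}. We show that this problem and Alon's belong to one family. Let $p\ge2$ and $1\le s<p$. A \emph{step} is a vector $a\in\{0,\dots,s\}^N\subset\Z_p^N$, and its \emph{length} is the integer $|a|=\sum_i a_i$.

\begin{theorem}\label{thm_diam}
Let $f$ be the largest size of a set $A\subset\Z_p^N$ such that every step in $A-A$ has length at most $d$. Put $t=\lfloor d/p\rfloor$ and $B=\sum_{i=0}^t\binom Ni s^i(p-s)^{N-i}$. Then
$$\frac{B}{4p\sqrt N}\le f\le pB.$$
If $t+1$ is a prime power, then $|A|\le pB$ holds as soon as no step in $A-A$ has length a positive multiple of $p(t+1)$.
\end{theorem}

Kleitman's problem is the case $p=2$, and Alon's is the case $s=1$, $d=0$. We stress that we fall short of determining the order of $D_p(N)$ itself, and we do not improve the known bounds on it.

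We prove Theorem \ref{thm_ideal} in Section \ref{sec_ideal}, Theorems \ref{thm_main} and \ref{thm_inertia} in Section \ref{sec_int}, and Theorem \ref{thm_diam} in Section \ref{sec_ext}.

\section{The failure of Sperner's Theorem for polynomials}\label{sec_ideal}

We first describe the idea. An up-set in the Boolean lattice occupies a non-decreasing fraction of the successive layers. This is why the densities of its minimal elements add up to at most $1$. For polynomials there is no such monotonicity. Vanishing on a linear subspace of dimension $r=\Theta(N)$ imposes $\binom{k+r-1}{r-1}$ conditions in degree $k$. Near the middle degree, this number grows by a constant factor from one degree to the next, while the number of available monomials hardly changes. We will require our polynomials to vanish on many generic subspaces, and release a constant fraction of the subspaces each time the degree goes up. Every degree then supplies a positive proportion of new generators.

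Fix $q\ge2$, let $N$ be large, and put $r=\lfloor N/(2q)\rfloor$. Call a monomial $z^a$, with $a\in\{0,\dots,q-1\}^N$, \emph{balanced} if each of the values $0,\dots,q-1$ occurs at least $r$ times in $a$. Let $E_k$ be the span of the balanced monomials of degree $k$. Let $P_k$ be the space of forms of degree $k$ in $r$ new variables, and write
$$e_k=\dim E_k,\qquad h_k=\dim P_k=\binom{k+r-1}{r-1}.$$
A \emph{substitution} is a tuple $\ell=(\ell_1,\dots,\ell_N)\in P_1^N$. It defines a ring homomorphism $g\mapsto g(\ell)$, which maps $E_k$ to $P_k$. Since $\K$ is infinite, there are substitutions in which any $r$ of the $\ell_i$ are linearly independent.

\begin{lemma}\label{lem_span}
Suppose any $r$ of the forms $\ell_i$ are linearly independent. Let $O$ be the orbit of a balanced monomial of degree $k$ under permutations of the variables. Then the images of the monomials in $O$ span $P_k$.
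\end{lemma}

\begin{proof}
Write $\ell_S=\prod_{i\in S}\ell_i$. We use the standard fact that if $|T|\ge j+r-1$, then the products $\ell_S$ with $S\subset T$ and $|S|=j$ span $P_j$. This follows by induction on $j$: the products with $|S|=j-1$ span $P_{j-1}$, and for each such $S$ the forms indexed by $T\setminus S$ span $P_1$.

Let $z^a\in O$, and let $n_j$ be the number of $i$ with $a_i\ge j$. The images of the monomials in $O$ are the products $\ell_{S_1}\cdots\ell_{S_{q-1}}$, where
$$[N]=S_0\supset S_1\supset\dots\supset S_{q-1},\qquad |S_j|=n_j.$$
As $z^a$ is balanced, $n_{j-1}\ge n_j+r$ for $1\le j\le q-1$. We claim that for fixed $S_{j-1}$, the products $\ell_{S_j}\cdots\ell_{S_{q-1}}$ span $P_{n_j+\dots+n_{q-1}}$. For $j=q-1$ this is the fact above. For smaller $j$, downward induction shows that their span contains $\ell_{S_j}P_{n_{j+1}+\dots+n_{q-1}}$ for every choice of $S_j$, and the $\ell_{S_j}$ span $P_{n_j}$. The case $j=1$ is the lemma.
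\end{proof}

The next lemma shows that every subspace of $E_k$ receives its share of these $h_k$ conditions.

\begin{lemma}\label{lem_share}
For every non-zero subspace $W\subset E_k$, there is a substitution whose restriction to $W$ has rank at least $h_k\dim W/e_k$.
\end{lemma}

\begin{proof}
Give $z^a$ the weight $w(a)=\sum_i a_iq^i$, so that distinct monomials in $E_k$ have distinct weights. By Gaussian elimination, $W$ has a basis $\{g_a: z^a\in L\}$, where $L$ is a set of $\dim W$ monomials and the term of lowest weight in $g_a$ is $z^a$. The monomials in $E_k$ split into orbits, so some orbit $O$ satisfies $|L\cap O|/|O|\ge\dim W/e_k$.

By Lemma \ref{lem_span}, there are a substitution $\ell$ and a set $C\subset O$ of $h_k$ monomials whose images are linearly independent. A random permutation of the variables moves on average $h_k|L\cap O|/|O|$ elements of $C$ into $L$. So after permuting the $\ell_i$, we obtain $L'\subset L$ with $|L'|\ge h_k\dim W/e_k$ such that the forms $\ell^a$, $z^a\in L'$, are independent.

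Now consider the substitution $\ell_\varepsilon=(\varepsilon^{q^i}\ell_i)_{i\le N}$. The expression $\varepsilon^{-w(a)}g_a(\ell_\varepsilon)$ is a polynomial in $\varepsilon$ with constant term $\ell^a$. Hence the forms $g_a(\ell_\varepsilon)$, $z^a\in L'$, are independent for all but finitely many $\varepsilon\in\K$.
\end{proof}

Let $\kappa_k(M)$ be the least possible dimension of the common kernel in $E_k$ of $M$ substitutions. Counting conditions and applying Lemma \ref{lem_share}, we get, whenever $e_k>0$,
\begin{equation}\label{eq_kappa}
\kappa_k(M)\ge e_k-Mh_k,\qquad \kappa_k(M)-\kappa_k(M+1)\ge \frac{h_k}{e_k}\,\kappa_k(M).
\end{equation}
Let $\m=(z_1,\dots,z_N)$. For a space of polynomials $V$, we write $\m V$ for the span of all products $gv$ with $g\in\m$ and $v\in V$.

\begin{proof}[Proof of Theorem \ref{thm_ideal}]
We will construct a space $V$, spanned by homogeneous polynomials of degree less than $q$ in each variable, such that
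\begin{equation}\label{eq_V}
V\cap\m V=\{0\}\qquad\text{and}\qquad \dim V\ge q^{N-2}/7.
\end{equation}
This suffices, since the ideal $I$ generated by $V$ then has $I/\m I\cong V$.

Put $\bar k=(q-1)N/2$, $\sigma^2=(q^2-1)/12$ and $\gamma=1/(q(q-1))\le1/2$. Let $\mathcal I$ be the set of integers $k$ with $|k-\bar k|\le q\sqrt N$. All estimates below are for $N\to\infty$ and are uniform in $k\in\mathcal I$.

By Chernoff's inequality, only an exponentially small fraction of the $q^N$ monomials are not balanced. The local limit theorem \cite[Chapter VII]{petrov} therefore gives, uniformly in all integers $k$,
$$e_k=\frac{q^N}{\sigma\sqrt{2\pi N}}\left(\exp\left(-\frac{(k-\bar k)^2}{2\sigma^2N}\right)+o(1)\right).$$
So for $k\in\mathcal I$ we have $e_k=\Theta(q^N/\sqrt N)$ and $e_{k-1}=(1+o(1))e_k$. By Chebyshev's inequality, $\sum_{k\in\mathcal I}e_k\ge(11/12-o(1))q^N$. On the other hand,
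$$\frac{h_k}{h_{k-1}}=\frac{k+r-1}{k}=1+\gamma+o(1),\qquad h_k\le\left(\frac{3(k+r)}{r}\right)^r\le(3q^2)^{N/(2q)}.$$
Since $3q^2<q^{2q}$, the integers $M_k=\lfloor e_k/(3h_k)\rfloor$ tend to infinity, and
$$M_{k-1}=(1+\gamma+o(1))M_k>M_k.$$
In particular $M_{k-1}h_k\le(1/2+o(1))e_k$. By \eqref{eq_kappa}, for every $M<M_{k-1}$ we have $\kappa_k(M)-\kappa_k(M+1)\ge(1/2-o(1))h_k$. Summing over $M_k\le M<M_{k-1}$ gives
\begin{equation}\label{eq_gain}
\kappa_k(M_k)-\kappa_k(M_{k-1})\ge\left(\frac\gamma6-o(1)\right)e_k.
\end{equation}

Choose a sequence of substitutions $\ell^{(1)},\ell^{(2)},\dots$, and let $W_k(M)$ be the common kernel in $E_k$ of the first $M$ of them. For given $k$ and $M$, the equality $\dim W_k(M)=\kappa_k(M)$ is guaranteed by the non-vanishing of a suitable minor. This minor is a non-zero polynomial in the coefficients of the substitutions. As $\K$ is infinite, we may assume that the equality holds for all $k\in\mathcal I$ and $M\in\{M_k,M_{k-1}\}$ at once. Choose $V_k$ with
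$$W_k(M_k)=W_k(M_{k-1})\oplus V_k,$$
and let $V=\bigoplus_{k\in\mathcal I}V_k$. By \eqref{eq_gain}, $\dim V\ge(11\gamma/72-o(1))q^N\ge q^{N-2}/7$ for large $N$.

Both $V$ and $\m V$ are graded, so it remains to check that $V_k\cap\m V=\{0\}$. An element $g\in\m V$ of degree $k$ is a sum of multiples of elements of the spaces $V_j$ with $j<k$. These spaces are killed by the first $M_j\ge M_{k-1}$ substitutions. Substitutions are ring homomorphisms, so $g$ is also killed by the first $M_{k-1}$ of them. If moreover $g\in V_k$, then $g\in V_k\cap W_k(M_{k-1})=\{0\}$.
\end{proof}

\noindent\textbf{Remark.} For the matching upper bound, let $I$ be generated by homogeneous polynomials of degree less than $q$ in each variable. Let $W$ be the space of all elements of $I$ that obey this degree restriction. Those of degree less than $q-1$ in $z_1$ form a subspace $W'$ of codimension at most $q^{N-1}$, and $z_1W'\subset W\cap\m I$. Since $W$ maps onto $I/\m I$, we get $\dim I/\m I\le q^{N-1}$.

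\section{On intersective sets in $\Z_p^N$}\label{sec_int}

Theorem \ref{thm_ideal} will give a large space that avoids $J$. To avoid $-J$ at the same time, it is convenient to work with matrices. A \emph{$\Delta$-matrix} is a block matrix $M=(M_{x,y})_{x,y\in\Z_p^N}$ over $\K$, with blocks of some size $k\times k$, such that $M_{x,x}=I_k$ and $M_{x,y}=0$ whenever $y-x\in\Delta$. Let $\rho(\Delta)$ be the infimum of $(\rank M)/k$. This is an instance of the fractional Haemers bound (see \cite{bc}). A scalar, translation-invariant version of $\rho(J)$ was studied by Ghasemi and Kopparty \cite{gk}.

\begin{lemma}\label{lem_dual}
A space of size $D>0$ avoiding $\Delta$ yields a $\Delta$-matrix with $(\rank M)/k\le p^N/D$. Conversely, a $\Delta$-matrix yields a space of size $kp^N/\rank M$ avoiding $\Delta$. In particular $D_p^{\rm lin}(N)=p^N/\rho(J\cup-J)$.
\end{lemma}

\begin{proof}
Suppose $V$ is a $k$-dimensional space of functions $\Z_p^N\to\K^m$ that avoids $\Delta$. Let $\iota$ be its inclusion in the space of all such functions, and let $\pi$ be a projection onto $V$ that kills $\sum_{d\in\Delta}\tau_dV$. Then the blocks $M_{x,y}=(\pi\tau_{-x})(\tau_y\iota)$ form a $\Delta$-matrix of rank at most $mp^N$.

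Conversely, a $\Delta$-matrix of rank $m$ factors as $M_{x,y}=X_xY_y$, where $X_x$ is $k\times m$ and $Y_y$ is $m\times k$. Let $V$ consist of the functions with $f(y)\in\operatorname{im}Y_y$ for all $y$. Since $X_xY_x=I_k$, this space has dimension $kp^N$, and the map $f\mapsto(X_xf(x))_x$ is injective on it. The same map kills $\tau_dV$ for $d\in\Delta$, because $X_xY_{x+d}=0$.
\end{proof}

The following is the usual Hadamard product argument.

\begin{lemma}\label{lem_had}
Let $R$ be a matrix over $\K$ whose diagonal entries are non-zero, and whose other entries $R_{x,y}$ vanish unless $y-x\in\Delta$. Then $\rank R\ge p^N/\rho(\Delta)$.
\end{lemma}

\begin{proof}
For a $\Delta$-matrix $M$, the blocks $R_{x,y}M_{x,y}$ form an invertible block diagonal submatrix of $R\otimes M$. Hence $kp^N\le\rank R\cdot\rank M$.
\end{proof}

Let $S$ be the $p\times p$ matrix with $S_{x,x+1}=1$ for $x\in\Z_p$ and all other entries zero.

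\begin{proof}[Proof of Theorem \ref{thm_main}]
The upper bound follows from the two lemmas with $R=(I-S)^{\otimes N}$, which has rank $(p-1)^N$.

For the lower bound let $q=p-1$. Identify the functions $\Z_p^N\to\K$ with the polynomials of degree less than $p$ in each variable, by letting $z^a$ correspond to the indicator of $-a$. Take $V$ as in \eqref{eq_V}. Its elements have degree at most $p-2$ in each variable. So for $d\in J$ we have $\tau_dV=z^dV\subset\m V$, with no reduction modulo $z_i^p-1$. Thus $V$ avoids $J$.

Write $J_j$ for the set $J$ in dimension $j$. By Lemma \ref{lem_dual}, for every $j\ge j_0(p)$ there is a $J_j$-matrix $M^{(j)}$ whose rank is at most $7q^2(p/q)^j$ times its block size. For $0\le j<j_0(p)$, let $M^{(j)}$ be an identity matrix. After tensoring the blocks with identity matrices, we may assume that $M^{(0)},\dots,M^{(N-1)}$ have a common block size $k$. Let $\widetilde M^{(j)}$ be the transpose of $M^{(j)}$, which is a $(-J_j)$-matrix. Writing $x_{<i}=(x_1,\dots,x_{i-1})$, define
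$$M_{x,y}=I_k-\sum_{i:\ y_i-x_i=1}M^{(i-1)}_{x_{<i},\,y_{<i}}-\sum_{i:\ y_i-x_i=-1}\widetilde M^{(i-1)}_{x_{<i},\,y_{<i}}.$$
Clearly $M_{x,x}=I_k$. Suppose $y-x\in J$. The second sum is empty, since $p\ge3$. In the first sum, the least index contributes $I_k$, and each later index $i$ contributes $0$ because $y_{<i}-x_{<i}\in J_{i-1}$. So $M_{x,y}=0$. The case $y-x\in-J$ is symmetric, and hence $M$ is a $(J\cup-J)$-matrix.

As a matrix in $(x,y)$, the $i$-th term of the first sum is the tensor product of $M^{(i-1)}$, $S$ and an all-one matrix. It therefore has rank $p\rank M^{(i-1)}$, and the same holds in the second sum. It follows that
$$\frac{\rank M}{k}\le O_p(1)+14pq^2\sum_{j<N}\left(\frac pq\right)^j\le O_p(1)+14pq^3\left(\frac pq\right)^N.$$
For large $N$ this is at most $14p^4(p/q)^N$, and Lemma \ref{lem_dual} finishes the proof.
\end{proof}

Corollary \ref{cor_rank} follows from Lemma \ref{lem_had}, since extending the field does not change the rank of $R$, and none of our estimates depends on $\K$.

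We now turn to eigenvalues. The idea of normalizing a pseudo-adjacency matrix by a diagonal congruence is due to Kwan and Wigderson \cite{kw}. They normalize the lengths of the rows, whereas we use the trace norm $\|M\|_1=\operatorname{tr}|M|$, where $|M|=(M^2)^{1/2}$. Below, $\|\cdot\|$ is the operator norm.

\begin{proof}[Proof of Theorem \ref{thm_inertia}]
We first find a matrix of small norm that equals $1$ on all edges. The eigenvalues of the circulant $K=I+S-\frac12S^2$ all have modulus $3/2$. Let
$$T_0=\sum_{i=1}^N I^{\otimes(i-1)}\otimes S\otimes K^{\otimes(N-i)},\qquad T=T_0+T_0^{\top}.$$
The $(x,y)$ entry of $T_0$ is $1$ if $y-x\in J$, and $0$ if $y-x\in-J$. So $T$ equals $1$ on every edge of $G_{3,N}$, and $\|T\|\le 2\sum_{j<N}(3/2)^j<4(3/2)^N$.

Let $M$ be a pseudo-adjacency matrix. Since $-M$ is one too, it suffices to count non-negative eigenvalues. A small perturbation cannot increase their number, and the pseudo-adjacency matrix $(S+S^{-1})\otimes I^{\otimes(N-1)}$ is invertible. So we may assume that $M$ is invertible and is non-zero on every edge.

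For real numbers $\theta_x$ with $\sum_x\theta_x=0$, let $M(\theta)$ have entries $e^{\theta_x+\theta_y}M_{x,y}$. It has the same inertia as $M$. We claim that $\|M(\theta)\|_1$ attains a minimum. Indeed, where it is bounded, the sums $\theta_x+\theta_y$ over edges are bounded above. They add up to zero because the graph is regular, so they are also bounded below. Every vertex lies in a triangle, so the $\theta_x$ are bounded.

We may assume that the minimum is at $\theta=0$. The trace norm is differentiable at the invertible matrix $M$, and its partial derivative in $\theta_x$ is $2|M|_{x,x}$. Hence these numbers are all equal, that is,
$$|M|_{x,x}=\|M\|_1/3^N\qquad\text{for all }x.$$
Write $M=\sum_j\lambda_ju_ju_j^*$ with orthonormal $u_j$, and let $U_j$ be the diagonal matrix with diagonal $u_j$. Entrywise multiplication by $T$ does not change $M$, so $M=\sum_j\lambda_jU_jTU_j^*$. For a unit vector $v$, this gives
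$$|v^*Mv|\le\|T\|\sum_j|\lambda_j|\,\|U_j^*v\|_2^2=\|T\|\sum_x|M|_{x,x}|v_x|^2\le\frac{4\|M\|_1}{2^N}.$$
Since $M$ has trace zero, its positive eigenvalues add up to $\|M\|_1/2$. So there are at least $2^N/8$ of them.
\end{proof}

\section{Extensions to other distance sets}\label{sec_ext}

The upper bound in Theorem \ref{thm_diam} combines two known ingredients. One is a product of polynomials vanishing at roots of unity, as in the case $d=0$ (see \cite{hegedus,xy}). The other is a weight depending on the length. For $p=2$, its values at positive lengths are those used in \cite{hkp} for odd diameters.

\begin{proof}[Proof of Theorem \ref{thm_diam}]
Let $\omega=e^{2\pi \mathrm{i}/p}$, and put
$$g(u)=\prod_{j=1}^s(1-\omega^ju)=\sum_{a=0}^sg_au^a,\qquad Q(k)=\binom{k/p-1}{t}.$$
Here $Q$ is a polynomial of degree $t$. Define a matrix $R$ on $\Z_p^N$ by
$$R_{x,x+a}=Q(|a|)\prod_{i=1}^Ng_{a_i}$$
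if $a$ is a step whose length is divisible by $p$, and let all other entries be zero. We have $Q(0)=(-1)^t$ and $Q(p)=Q(2p)=\dots=Q(tp)=0$. So if all steps in $A-A$ have length at most $d$, then $R$ restricts to $(-1)^tI$ on $A\times A$, and $|A|\le\rank R$.

For the last assertion we argue modulo a prime, as Frankl and Wilson do in \cite{fw}. Let $t+1$ be a power of a prime $b$. By Lucas' theorem, $b$ divides $Q(jp)=\binom{j-1}t$ for every $j\ge1$ that is not a multiple of $t+1$. Under the weaker hypothesis, the restriction of $R$ to $A\times A$ is therefore congruent to $(-1)^tI$ modulo $b\Z[\omega]$. It is again invertible.

Next we bound the rank. The characters of $\Z_p^N$ diagonalize $R$. For $\xi\in\Z_p^N$, write $F_\xi(u)=\prod_ig(\omega^{\xi_i}u)=\sum_kc_ku^k$. The corresponding eigenvalue is
$$\sum_{p\mid k}Q(k)c_k=\frac1p\sum_{j=0}^{p-1}\Big(Q\Big(u\frac{d}{du}\Big)F_\xi\Big)(\omega^j).$$
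The $j$-th term vanishes if $F_\xi$ has a zero of order greater than $t$ at $\omega^j$. The order of this zero is the number of $i$ with $\xi_i+j\in\{-1,\dots,-s\}$. For each $j$, exactly $B$ vectors $\xi$ have at most $t$ such coordinates. Hence $\rank R\le pB$.

For the lower bound we may assume $t\le N$. Represent $\Z_p$ by $\{0,\dots,p-1\}$, and call the values $p-s,\dots,p-1$ \emph{high}. Let $\Omega$ be the set of the $B$ vectors with at most $t$ high coordinates. If $x,y\in\Omega$ and $y-x$ is a step, then its length is
$$\sum_iy_i-\sum_ix_i+p\,|\{i:y_i<x_i\}|.$$
Moreover $y_i<x_i$ forces $x_i$ to be high. So in a level set of $\sum_ix_i$ on $\Omega$, all steps have length at most $pt\le d$.

To find a large level set, let $x$ be uniform on $\Omega$, and let $X$ be its number of high coordinates. The function $\phi(i)=(i+1)\Pr(X=i+1)/\Pr(X=i)$ equals $(N-i)s/(p-s)$ for $i<t$, and $0$ for $i=t$. It is non-increasing, so
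$$\mathbb{E}\,X(X-1)=\mathbb{E}\,X\phi(X)\le\mathbb{E}X\cdot\mathbb{E}\phi(X)=(\mathbb{E}X)^2.$$
Thus $\operatorname{Var}X\le\mathbb{E}X\le N$. Given the set of high coordinates, $\sum_ix_i$ has mean $N(p-s-1)/2+pX/2$ and variance at most $p^2N/12$. Its total variance is therefore at most $p^2N/3$. By Chebyshev's inequality, it lies within $p\sqrt N$ of its mean with probability at least $2/3$. So some level set has at least
$$\frac{2B}{3(2p\sqrt N+1)}\ge\frac{B}{4p\sqrt N}$$
elements.
\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item The main problem left open is whether $D_p(N)=o((p-1)^N)$ for fixed $p$. We expect that the lower bound in Theorem \ref{thm_alon} has the right order in $N$. By Theorem \ref{thm_main}, a proof of this has to use some property of sets that spaces do not share. Our construction relies on cancellation, and we see no way to extract a set from it.

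\item Theorem \ref{thm_inertia} uses the existence of a $3\times3$ matrix of norm $3/2=p/(p-1)$ that equals $1$ in the positions $(x,x)$ and $(x,x+1)$. We do not know whether every pseudo-adjacency matrix of $G_{p,N}$ has $\Omega_p((p-1)^N)$ non-negative eigenvalues when $p\ge4$.

\item The largest number of generators needed by an ideal generated by multilinear forms lies between $2^N/28$ and $2^{N-1}$ for large $N$. We did not try to optimize the first constant. Is the second one asymptotically correct?
\end{itemize}

\end{document}
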